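\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@{\medskipamount}{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bE}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
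\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Atiyah class on algebraic stacks as a unique lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Kuhn's two main results on the Atiyah class: it exists for complexes on any algebraic stack, and it defines an obstruction theory on moduli stacks of sheaves and complexes. The class is obtained as the unique lift of Illusie's class from the nerve of a smooth cover. Infinitesimal automorphisms are detected by first order deformations of a constant family over $\mathbb{P}^1$. No derived stacks are used, and the necessary deformation theory of complexes is proved along the way.
\end{abstract}
\maketitle

Illusie \cite{Ill} attached to a complex $E$ on a ringed topos its Atiyah class, a map from $E$ to $L\otimes E[1]$, where $L$ is the cotangent complex. For the universal complex on a moduli space, this map is the usual source of an obstruction theory. If the objects have positive-dimensional automorphism groups, the moduli space is an algebraic stack, whose cotangent complex has a term in degree one and is not the cotangent complex of a ringed topos. Kuhn \cite{Kuh} extended the Atiyah class to this setting and proved that it still gives an obstruction theory. We give simpler proofs of both results, based on two observations.

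The first is that there is nothing to construct. On the nerve of a smooth cover, the cotangent complex of the stack differs from that of the simplicial topos by a sheaf of relative differentials. A contracting homotopy shows that there are no nonzero maps from complexes on the stack to this sheaf, in any degree. Hence Illusie's class lifts uniquely to the stack, and the lift inherits its properties.

The second is that the action of the Atiyah class on infinitesimal automorphisms need not be computed. Since $R\Gamma(\mathbb{P}^1_K,\cO(-2))=K[-1]$, infinitesimal automorphisms of an object over a field $K$ appear as first order deformations of the constant family over $\mathbb{P}^1_K$. The statement about automorphisms therefore follows from the one about deformations and a dimension count. The deformations that we need all come from a single construction (Proposition \ref{prop:lift}).

\paragraph{Relation to existing work.}
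Theorems \ref{thm:class} and \ref{thm:obs} are due to Kuhn, apart from the uniqueness statement and the extension to unbounded complexes. His construction passes through a topos of parallel arrows and a cone functor on it. His proof of Theorem \ref{thm:obs} uses the deformation theory of maps to stacks \cite{Ols2}, of modules \cite[IV 3]{Ill} and of complexes \cite{HT}, together with a calculation on a groupoid presentation. We use none of these, and no result of \cite{Kuh}. We do not treat the variants and further compatibilities studied there, such as the reduced Atiyah class.

The other known route is derived algebraic geometry. For the Atiyah class, see \cite[\S 19.2.2]{Lur}, \cite[Appendix A]{STV}, \cite[Appendix A]{Mun} and, most recently, \cite{Moo} and \cite{Kur}. The obstruction theory is then obtained, as in \cite{STV}, from the derived moduli stack of \cite{TV} and its cotangent complex. To recover the theorems below in this way one must also compare the derived Atiyah class with Illusie's. We work with Illusie's definition throughout.

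The acyclicity of relative differentials on a \v{C}ech nerve is known in Hodge and de Rham theory, see \cite{Beh}, \cite[Example 2.16]{BdJ} and \cite[Lemmas 2.5 and 2.6]{Bha}. Our Lemma \ref{lem:vanish} is a version of it with coefficients. The statements of \S\ref{sec:topoi} are also known in various forms \cite{Ill,Lie,Low,HT,LiO}. Their proof uses the familiar description of a square zero extension as the homotopy fibre of a derivation, which also underlies \cite[\S 16.2]{Lur} and \cite{LiO}. Testing obstruction theories against square zero extensions goes back to \cite[\S 4]{BF}. We do not know an earlier use of the argument with $\mathbb{P}^1$.

\paragraph{Notations and conventions.}
Algebraic stacks are as in \cite{Ols1}. Schemes and algebraic spaces carry the \'etale topology, and all topoi have enough points. Pullbacks, duals and tensor products in derived categories are derived. A tensor product with a ring as subscript is the ordinary one, unless it is marked by $L$. We write $\Omega_{R/A}\subset P^1_{R/A}$ with the convention $dp=p\otimes 1-1\otimes p$. The opposite convention changes all Atiyah classes by a sign and affects neither theorem.

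\section{Statements of results}

\subsection{The Atiyah class}
A \emph{presentation} of a morphism of algebraic stacks $f:\cX\to\cY$ consists of algebraic spaces $X,Y$ and smooth surjections $Y\to\cY$ and $X\to\cX\times_{\cY}Y$. Let $X_\bullet$ and $Y_\bullet$ be the \v{C}ech nerves of $X\to\cX$ and $Y\to\cY$. A complex $E$ on $\cX$ restricts to a complex $E_\bullet$ on $X_\bullet$, and there is a natural map $\lambda:(L_{\cX/\cY})_\bullet\to L_{X_\bullet/Y_\bullet}$, recalled in \S\ref{subsec:stacks}.

\begin{theorem}\label{thm:class}
For every $f:\cX\to\cY$ and every $E\in D_{qcoh}(\cX)$ there is a unique morphism
\[\at_E=\at_{E,\cX/\cY}:E\to L_{\cX/\cY}\otimes E[1]\]
such that, for every presentation, $(\lambda\otimes 1)\circ(\at_E)_\bullet$ is Illusie's Atiyah class of $E_\bullet$ for the map of ringed topoi $X_\bullet\to Y_\bullet$. It has the following properties.
\begin{enumerate}[label=(\roman*)]
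\item It is functorial in $E$ and commutes with shifts.
\item Let $f':\cX'\to\cY'$ map to $f$ by a $2$-commutative square, with $A:\cX'\to\cX$. Then $\at_{A^*E}$ is the composition
\[A^*E\xrightarrow{A^*\at_E}A^*L_{\cX/\cY}\otimes A^*E[1]\to L_{\cX'/\cY'}\otimes A^*E[1].\]
\item If $\cX$ and $\cY$ are algebraic spaces, it is Illusie's Atiyah class.
\end{enumerate}
\end{theorem}

\subsection{Deformation theoretic properties}
Let $X$ be a smooth and proper scheme over a field $k$. Let $\cM$ be an open substack of the moduli stack of coherent sheaves on $X$, or of the moduli stack of universally gluable perfect complexes on $X$. Write $\cE$ for the universal complex on $X\times\cM$ and $\pi$ for the projection to $\cM$, and set
\[\bE:=\bigl(R\pi_*(\cE\otimes\cE^\vee)\bigr)^\vee[-1].\]
Since $L_{X\times\cM/X}=\pi^*L_{\cM}$, duality and the projection formula turn $\at_{\cE,X\times\cM/X}$ into a morphism $\At_{\cE}:\bE\to L_{\cM}$.

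\begin{theorem}\label{thm:obs}
The map $\At_{\cE}$ is an obstruction theory. That is, $h^i(\At_{\cE})$ is an isomorphism for $i\geq 0$ and is surjective for $i=-1$.
\end{theorem}

Theorem \ref{thm:class} is proved in \S\ref{sec:def}, and Theorem \ref{thm:obs} in \S\ref{sec:defo}.

\section{Preliminaries}

\subsection{Complexes on an algebraic stack}\label{subsec:stacks}
Fix a presentation of $f$. We regard $X_\bullet$ as a strictly simplicial ringed topos. Thus a module $M$ on $X_\bullet$ consists of modules $M_n$ on $X_n$ and transitive transition maps $\phi^*M_n\to M_m$. Here $\phi$ denotes both an increasing injection $[n]\to[m]$ and the corresponding smooth map $X_m\to X_n$. We use the following foundations, from \cite[\S\S 6--8]{Ols1} and \cite[Example 2.2.5]{LaO}; see also \cite[\S 1]{HR}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The functor $D_{qcoh}(\cX)\to D(X_\bullet)$, $E\mapsto E_\bullet$, is fully faithful and commutes with tensor products and pullbacks. The transition maps of $E_\bullet$ are quasi-isomorphisms.
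\item\label{S2} Let $\Omega_\bullet$ be the module with $\Omega_n=\Omega_{X_n/\cX\times_{\cY}Y_n}$. By definition, $(L_{\cX/\cY})_\bullet$ is the shifted cone of the natural map $L_{X_\bullet/Y_\bullet}\to\Omega_\bullet$, so there is a distinguished triangle
\begin{equation}\label{eq:olsson}
(L_{\cX/\cY})_\bullet\xrightarrow{\lambda}L_{X_\bullet/Y_\bullet}\to\Omega_\bullet\xrightarrow{+1}.
\end{equation}
A map of presentations induces a map of these triangles. This defines both the pullback maps of cotangent complexes and the identifications between different presentations.
\end{enumerate}
The map $X_n\to\cX\times_{\cY}Y_n$ is the product over $\cX$ of $n+1$ copies of $X\to\cX\times_{\cY}Y$. If $p_0,\dots,p_n:X_n\to X$ are the projections, we therefore have
\begin{equation}\label{eq:omega}
\Omega_n=\bigoplus_{i=0}^n p_i^*\Omega_0 .
\end{equation}
The transition map for $\phi$ is the inclusion sending the summand $i$ to the summand $\phi(i)$.

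\subsection{Illusie's Atiyah class}\label{subsec:illusie}
Let $A\to B$ be a map of rings in a topos, and let $P_\bullet\to B$ be the standard simplicial resolution. Let $P$ and $L=L_{B/A}$ be the normalized complexes of $P_\bullet$ and $\Omega_{P_\bullet/A}\otimes_{P_\bullet}B$. Then $P$ is a dg $A$-algebra with a quasi-isomorphism $P\to B$, $p\mapsto\bar p$, and $L$ is a bounded above complex of flat $B$-modules.

Restriction of scalars along a quasi-isomorphism of sheaves of dg algebras is an equivalence of derived categories \cite[Differential Graded Sheaves, section ``Equivalences of derived categories'']{Sta}. In particular $D(B)\simeq D(P)$.

By a \emph{derivation} we mean an $A$-linear chain map $\delta:P\to N$ to a complex of $B$-modules with $\delta(pq)=\bar p\,\delta q+\bar q\,\delta p$. An example is the map $d:P\to L$ induced by the universal derivation. For a complex of $B$-modules $E$, let $E_\delta$ be the complex $E\oplus(N\otimes_BE)$ with the dg $P$-module structure
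\[p\cdot(e,n)=(\bar pe,\ \bar pn+\delta p\otimes e).\]
It sits in an exact sequence of dg $P$-modules
\begin{equation}\label{eq:parts}
0\to N\otimes_BE\to E_\delta\to E\to 0.
\end{equation}
For $\delta=d$, the connecting map is a morphism $\at_E:E\to L\otimes E[1]$ in $D(P)\simeq D(B)$.

This is Illusie's class \cite[IV 2.3.6]{Ill}, which is defined as the connecting map of the sequence of principal parts of a simplicial $B$-module $E$ over $P_\bullet$. Indeed, $e\mapsto 1\otimes e$ splits that sequence additively, and the module structure is then given by the formula above in each simplicial degree. So the shuffle map is a quasi-isomorphism from \eqref{eq:parts} to the normalization of Illusie's sequence. The description by \eqref{eq:parts} has the advantage of applying to all complexes. Three properties can be read off from it.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} The class is functorial in $E\in D(B)$ and commutes with shifts, because $E\mapsto E_d$ is a functor on complexes which commutes with shifts and preserves quasi-isomorphisms.
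\item\label{I2} The class is compatible with pullback, in the sense of Theorem \ref{thm:class}(ii), for commutative squares of ringed topoi. Indeed, if $a$ is the map of source topoi and $E$ is K-flat, functoriality of the standard resolution gives a map of extensions $a^{-1}(E_d)\to(a^*E)_d$. One compares connecting maps and applies adjunction.
\item\label{I3} If $\varphi:L\to N$ is a map of complexes of $B$-modules and $E$ is K-flat, then $(\varphi\otimes 1)\circ\at_E$ is the connecting map of \eqref{eq:parts} for $\delta=\varphi d$. Indeed, $E_\delta$ is the pushout of $E_d$ along $\varphi\otimes1$.
\end{enumerate}

\section{Constructions for topoi}\label{sec:topoi}
Let $B'\to B$ be a surjection of rings in a topos whose kernel $I$ has square zero, and let $E\in D^-(B)$. A \emph{deformation} of $E$ is an object $E'\in D^-(B')$ with an isomorphism $B\otimes^L_{B'}E'\simeq E$. Tensoring $0\to I\to B'\to B\to 0$ with $E'$ gives a distinguished triangle in $D(B')$,
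\begin{equation}\label{eq:deftri}
I\otimes^L_BE\to E'\to E\xrightarrow{\partial_{E'}}I\otimes^L_BE[1].
\end{equation}
If $B'=B\oplus I$ is the trivial extension, we can restrict scalars along $B\to B'$. Then $\partial_{E'}$ gives a class $[E']\in\Ext^1_B(E,I\otimes^L_BE)$.

\subsection{Construction of deformations}
Recall that $\tau_{\geq-1}L_{B/B'}\simeq I[1]$. Let $\ob(E)$ be the composition
\[E\xrightarrow{\at_E}L_{B/B'}\otimes E[1]\to\tau_{\geq-1}L_{B/B'}\otimes E[1].\]

\begin{proposition}\label{prop:lift}
\begin{enumerate}[label=(\alph*)]
\item If $\ob(E)=0$, then $E$ has a deformation.
\item If $B'=B\oplus I$, every class in $\Ext^1_B(E,I\otimes^L_BE)$ is of the form $[E']$.
\end{enumerate}
\end{proposition}

\begin{proof}
Represent $E$ by a bounded above complex of flat modules. We use the notation of \S\ref{subsec:illusie} for the ring map $B'\to B$. Put $N=\tau_{\geq-1}L$, and let $\delta:P\to N$ be induced by $d$.

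We first note that $\delta$ induces a quasi-isomorphism $P/B'\to N$. The complex $N$ is the naive cotangent complex $J/J^2\to\Omega_{P^0/B'}\otimes_{P^0}B$, where $J=\Ker(P^0\to B)$. In degree $-1$, the map $\delta$ is the differential $P^{-1}\to J$ taken modulo $J^2$ \cite[Tag 08R6]{Sta}. The only cohomology of $P/B'$ is $I$, in degree $-1$. The map induced by $\delta$ is therefore the inclusion of $I$ into $J$, taken modulo $J^2$. This is a quasi-isomorphism $I[1]\to N$, since the naive cotangent complex can be computed from either of the presentations $B'\to B$ and $P^0\to B$. We identify $N\simeq P/B'$ with $I[1]$, choosing the sign so that $B\simeq P\to P/B'$ is the connecting map $B\to I[1]$.

Now let $s$ be a section of $E_\delta\to E$ in $D(P)$. We construct a deformation from it. By the calculus of fractions, $s$ is represented by a map of dg $P$-modules
\[(\rho,\nabla):F\to E_\delta=E\oplus(N\otimes_BE)\]
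in which $\rho$ is a quasi-isomorphism. After adding to $F$ a contractible dg module that surjects onto $E_\delta$, we may assume that $\nabla$ is surjective. Linearity over $P$ says that
\[\nabla(pf)=\bar p\,\nabla f+\delta p\otimes\rho f.\]
In particular $\nabla$ is $B'$-linear. Its kernel has bounded above cohomology, so it has a resolution $\iota:E'\to\Ker\nabla$ by a bounded above complex of flat $B'$-modules. Let $\beta:B\otimes_{B'}E'\to E$ be the map induced by $\rho\iota$, and let $C$ be its cone. With $m(p\otimes e)=p\,\iota(e)$, we have a commutative diagram with exact rows
\[
\begin{tikzcd}[column sep=small]
0\ar[r]&E'\ar[r]\ar[d,"\iota"]&P\otimes_{B'}E'\ar[r]\ar[d,"m"]&(P/B')\otimes_{B'}E'\ar[r]\ar[d,"\delta\otimes\rho\iota"]&0\\
0\ar[r]&\Ker\nabla\ar[r]&F\ar[r,"\nabla"]&N\otimes_BE\ar[r]&0.
\end{tikzcd}
\]
The left vertical map is a quasi-isomorphism, so the other two have quasi-isomorphic cones. The quasi-isomorphisms $P\to B$ and $\rho$ identify the middle map with $\beta$. The quasi-isomorphism $P/B'\to N$ identifies the right one with $N\otimes_B\beta$. Hence $C\simeq I\otimes^L_BC[1]$ in $D(B')$. If $C$ lies in $D^{\leq n}$, it follows that $C$ lies in $D^{\leq n-1}$. As $C$ is bounded above, it is zero.

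Thus $(E',\beta)$ is a deformation of $E$. The right square of the diagram shows moreover that
\begin{equation}\label{eq:class}
\partial_{E'}=\nabla\circ\rho^{-1}\quad\text{in }D(B').
\end{equation}

For (a), the vanishing of $\ob(E)$ means by \ref{I3} that a section $s$ exists. For (b), the composition $B\to B'\to P$ is a quasi-isomorphism, so the restriction $D(P)\to D(B)$ is an equivalence. Since $\delta$ vanishes on $B$, it sends $E_\delta$ to the direct sum $E\oplus(N\otimes_BE)$. Any $\xi:E\to N\otimes_BE\simeq I\otimes_BE[1]$ in $D(B)$ thus gives a section $s=(1,\xi)$ in $D(P)$. The resulting deformation has class $\xi$ by \eqref{eq:class}.
\end{proof}

\subsection{The Atiyah class of a first order deformation}
Let $B'=B\oplus I$. The projection $B'\to I$ is a $B$-linear derivation, so it defines a map $L_{B'/B}\to I$.

\begin{lemma}\label{lem:split}
Let $E'$ be a deformation of $E$ to $B'=B\oplus I$.
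\begin{enumerate}[label=(\alph*)]
\item The composition $E'\xrightarrow{\at_{E'}}L_{B'/B}\otimes E'[1]\to I\otimes^L_{B'}E'[1]$ corresponds to $-[E']$ under the adjunction for $B'\to B$.
\item If $[E']=0$, then $E'\simeq B'\otimes^L_BE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $E'$ bounded above with flat terms, so that $E=E'/IE'$ and $I\otimes_{B'}E'=IE'$. By \ref{I3}, the composition is the connecting map of the upper row of
\[
\begin{tikzcd}
0\ar[r]&IE'\ar[r]\ar[d,"-1"]&E'_\delta\ar[r]\ar[d]&E'\ar[r]\ar[d]&0\\
0\ar[r]&IE'\ar[r]&E'\ar[r]&E\ar[r]&0,
\end{tikzcd}
\]
where $b+i\in B'$ acts on $E'_\delta$ by $(e,n)\mapsto(be+ie,\,bn+ie)$. Regard the lower row as a sequence of complexes of $B$-modules, with class $[E']$, and let $B'$ act on it through $B'\to B$. Then $(e,n)\mapsto e-n$ is a $B'$-linear middle arrow that makes the diagram commute. This proves (a).

(b) By \eqref{eq:deftri}, the map $E'\to E$ has a section in $D(B)$. Its adjoint $B'\otimes^L_BE\to E'$ becomes an isomorphism after applying $B\otimes^L_{B'}-$. The cone is then a deformation of zero, and vanishes by \eqref{eq:deftri}.
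\end{proof}

\section{Definition and properties}\label{sec:def}

\subsection{A vanishing lemma}
We fix a presentation of $f:\cX\to\cY$ and keep the notation of \S\ref{subsec:stacks}.

\begin{lemma}\label{lem:vanish}
For all $E,F\in D_{qcoh}(\cX)$ we have $R\Hom_{X_\bullet}(E_\bullet,\Omega_\bullet\otimes F_\bullet)=0$.
\end{lemma}

\begin{proof}
Let $G$ be a K-injective resolution of $\Omega_\bullet\otimes F_\bullet$. We first set up the usual descent double complex. Let $C_n$ be the sheaf on $X_\bullet$ whose restriction to $X_m$ is the constant sheaf $\bigoplus_{\phi:[n]\hookrightarrow[m]}\mathbb{Z}$. The complex $C_\bullet$ resolves $\mathbb{Z}$, because on $X_m$ it is the chain complex of the $m$-simplex. So the $R\Hom$ in question is the product total complex of the double complex with columns $\Hom^\bullet(C_n\otimes_{\mathbb{Z}}E_\bullet,G)$, $n\geq0$.

Restriction to $X_n$ has the exact left adjoint $M\mapsto(\bigoplus_{\phi:[n]\hookrightarrow[m]}\phi^*M)_m$. By \ref{S1}, its value on $E_n$ is quasi-isomorphic to $C_n\otimes_{\mathbb{Z}}E_\bullet$. Hence the $q$-th cohomology of the $n$-th column is
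\[K^n=\Ext^q_{X_n}(E_n,\Omega_n\otimes F_n),\]
and the differential $\partial:K^n\to K^{n+1}$ is the alternating sum of the pullbacks along the face maps. It suffices to show that $K^\bullet$ is exact for every $q$. Indeed, a cocycle supported in columns $\geq n$ can then be moved into columns $\geq n+1$ by the coboundary of an element supported in columns $\geq n-1$. These corrections can be summed in the product total complex.

For an algebraic space $p:Z\to X$ over $X$, put
\[H(Z,p)=\Ext^q_Z\bigl(p^*E_0,\,p^*(\Omega_0\otimes F_0)\bigr).\]
This is a contravariant functor on algebraic spaces over $X$. By \eqref{eq:omega} and \ref{S1}, we have $K^n=\bigoplus_{i=0}^nH(X_n,p_i)$. We write the $i$-th component of $c\in K^n$ as $c(x_0,\dots,\underline{x_i},\dots,x_n)$, and denote pullback along face and degeneracy maps by omitting and repeating variables. Then
\[(\partial c)(x_0,\dots,\underline{x_i},\dots,x_{n+1})=\sum_{j\neq i}(-1)^j\,c(x_0,\dots,\widehat{x_j},\dots,x_{n+1}),\]
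where $x_i$ remains the marked variable in each term. Define $h:K^{n+1}\to K^n$ by doubling the marked variable:
\[(hc)(x_0,\dots,\underline{x_i},\dots,x_n)=(-1)^i\,c(x_0,\dots,x_{i-1},x_i,\underline{x_i},x_{i+1},\dots,x_n).\]
This is a pullback along a map $(X_n,p_i)\to(X_{n+1},p_{i+1})$ over $X$, so it is well defined. In the $i$-th component of $h\partial c$, the term omitting the unmarked copy of $x_i$ is the $i$-th component of $c$. The term omitting $x_j$ has sign $(-1)^{i+j}$ for $j<i$ and $(-1)^{i+j+1}$ for $j>i$. The latter terms are exactly those of $\partial hc$, where their signs are $(-1)^{i+j-1}$ and $(-1)^{i+j}$ respectively. Thus $h\partial+\partial h=\id$.
\end{proof}

\subsection{Construction of the Atiyah class}

\begin{construction}\label{constr}
Tensor \eqref{eq:olsson} with $F_\bullet$ and apply $R\Hom(E_\bullet,-)$. By Lemma \ref{lem:vanish} and \ref{S1}, restriction to $X_\bullet$ followed by $\lambda\otimes1$ is a bijection
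\begin{equation}\label{eq:bij}
\Hom_{\cX}(E,L_{\cX/\cY}\otimes F[1])\xrightarrow{\ \sim\ }\Hom_{X_\bullet}(E_\bullet,L_{X_\bullet/Y_\bullet}\otimes F_\bullet[1]).
\end{equation}
For $F=E$, we define $\at_E$ to be the preimage of Illusie's class $\at_{E_\bullet}$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Uniqueness follows from \eqref{eq:bij}. Since \eqref{eq:bij} is natural in $E$ and $F$, property (i) follows from \ref{I1}.

In the situation of (ii), suppose that the two classes are defined by presentations of $f'$ and $f$ such that the first maps to the second. Every presentation of $f$ receives such a map from some presentation of $f'$. Apply the bijection \eqref{eq:bij} for $f'$ to the two morphisms compared in (ii). By \ref{S2}, we obtain the two morphisms that agree by \ref{I2} for the square formed by $X'_\bullet\to Y'_\bullet$ and $X_\bullet\to Y_\bullet$. So (ii) holds for these presentations. Any two presentations of $f$ are dominated by a third. The case $f'=f$, $A=\id$ therefore shows that $\at_E$ does not depend on the presentation. This proves existence, and (ii) in general.

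For (iii), take $X=\cX$ and $Y=\cY$. The nerves are constant, and $\lambda$ is the pullback map of cotangent complexes for the augmentations $X_\bullet\to X$ and $Y_\bullet\to Y$. By \ref{I2}, Illusie's class on $X$ has the property that defines $\at_E$.
\end{proof}

\begin{remark}
The next section uses only properties (ii) and (iii). It therefore proves Theorem \ref{thm:obs} for any Atiyah class with these two properties, in particular for the class as defined in \cite{Kuh}.
\end{remark}

\section{Deformation theoretic properties}\label{sec:defo}
We now prove Theorem \ref{thm:obs}, and $X$ again denotes a smooth and proper $k$-scheme. All test schemes are of finite type over $k$, and $\pi$ denotes any projection $X\times T\to T$.

We recall the moduli stack from \cite[Proposition 2.1.9 and Theorem 4.2.1]{Lie}. Its $T$-points are the perfect complexes on $X\times T$ whose derived fibres have no negative self-$\Ext$ groups, and its morphisms are the isomorphisms in the derived category. It is algebraic and locally of finite type over $k$. As $X$ is smooth, the stack of coherent sheaves is the open substack where the fibres are concentrated in degree zero. So both cases of the theorem can be treated at once.

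\subsection{Reduction to closed points}\label{subsec:red}
For $g:T\to\cM$, write $E_g$ for the corresponding complex on $X\times T$. Let $T\subset T'$ be a square zero extension with ideal $I$. Then $X\times T\subset X\times T'$ has ideal $\pi^*I$, and
\begin{equation}\label{eq:extend}
\text{every deformation of $E_g$ to $X\times T'$ comes from an extension $T'\to\cM$ of $g$.}
\end{equation}
Indeed, a deformation has quasi-coherent cohomology by \eqref{eq:deftri}. It is perfect, since a complex of modules whose derived reduction modulo a square zero ideal is perfect is itself perfect \cite[Tag 07LU]{Sta}. Finally, it has the same fibres as $E_g$.

The complex $R\pi_*(\cE\otimes\cE^\vee)$ is perfect and commutes with base change. For $I\in D_{qcoh}(T)$, the projection formula thus gives natural identifications
\begin{equation}\label{eq:ext}
\Ext^i_T(g^*\bE,I)=\Ext^{i+1}_{X\times T}(E_g,\pi^*I\otimes E_g).
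\end{equation}
By Theorem \ref{thm:class}(ii) and (iii), under \eqref{eq:ext},
\begin{equation}\label{eq:key}
g^*\bE\to g^*L_{\cM}\to L_T\quad\text{corresponds to Illusie's class}\quad\at_{E_g,X\times T/X}.
\end{equation}
Composition with $g^*\At_{\cE}$ defines maps
\[\theta^i_{g,I}:\Ext^i_T(g^*L_{\cM},I)\to\Ext^i_T(g^*\bE,I).\]

Let $u:U\to\cM$ be smooth with $U$ affine, and let $x:\Spec K\to U$ be a closed point. We also write $x$ for its composition with $u$, and put $\theta^i_x=\theta^i_{x,K}$.

\begin{proposition}\label{prop:points}
The map $\theta^i_x$ is injective for $i=1$ and bijective for $i\leq0$.
\end{proposition}

This implies Theorem \ref{thm:obs}. Indeed, the cone $C$ of $u^*\At_{\cE}$ is bounded above and has coherent cohomology. The proposition gives $\Ext^i(x^*C,K)=0$ for $i\leq1$, so $x^*C\in D^{\leq-2}$ for every closed point $x$. If $h^n(C)$ is the top nonzero cohomology sheaf, then $h^n(x^*C)=h^n(C)\otimes_{\cO_U}K$ is nonzero for some $x$ by Nakayama's lemma. So $C\in D^{\leq-2}$ for every $u$, which is the assertion of the theorem.

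It remains to prove the proposition. For $i\leq-2$, the source of $\theta^i_x$ vanishes because $L_{\cM}\in D^{\leq1}$, and the target vanishes by \eqref{eq:ext} because $E_x$ has no negative self-$\Ext$ groups. For the other degrees we use the triangle $u^*L_{\cM}\to L_U\to\Omega_{U/\cM}$, in which $\Omega_{U/\cM}$ is locally free. It gives an isomorphism
\begin{equation}\label{eq:one}
\Ext^1(x^*L_U,K)\xrightarrow{\sim}\Ext^1(x^*L_{\cM},K)
\end{equation}
and an exact sequence
\begin{multline}\label{eq:four}
0\to\Ext^{-1}(x^*L_{\cM},K)\to\Hom(x^*\Omega_{U/\cM},K)\\
\to\Hom(x^*L_U,K)\to\Hom(x^*L_{\cM},K)\to0.
\end{multline}
Here $\Hom(x^*L_U,K)$ is the space of $k$-derivations $\cO_U\to x_*K$.

\subsection{Comparison of obstructions}
We show that $\theta^1_x$ is injective. Put $I=x_*K$. By \eqref{eq:one}, an element of the kernel comes from a class $\kappa\in\Ext^1_U(L_U,I)$. By \cite[III 1.2.3]{Ill}, every such class is the composition
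\[L_U\to L_{U/U'}\to\tau_{\geq-1}L_{U/U'}\simeq I[1]\]
for some square zero extension of $k$-schemes $U\subset U'$ with ideal $I$, and it vanishes if the extension splits.

By assumption, the composition of $u^*\bE\to L_U$ with $\kappa$ is zero. By \eqref{eq:key} and \ref{I2}, this composition corresponds to $\pm\ob(E_u)$ for the extension $X\times U\subset X\times U'$. By Proposition \ref{prop:lift}(a) and \eqref{eq:extend}, the map $u$ extends to $U'\to\cM$. Since $u$ is smooth and $U'$ is affine, this extension lifts to a retraction $U'\to U$. Hence $\kappa=0$.

\subsection{Comparison of deformations}
Let $T$ be any test scheme, not necessarily affine, and let $I$ be a coherent sheaf on $T$. Let $T'=T[I]$ be the trivial square zero extension. For an extension $g':T'\to\cM$ of $g:T\to\cM$, let $v(g'):g^*L_{\cM}\to I$ be adjoint to the composition
\[g'^*L_{\cM}\to L_{T'}\to L_{T'/T}\to I.\]
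Applying \eqref{eq:key} to $g'$, and then \ref{I2} and Lemma \ref{lem:split}(a), we obtain
\begin{equation}\label{eq:ks}
\theta^0_{g,I}\bigl(v(g')\bigr)=-[E_{g'}].
\end{equation}
By Proposition \ref{prop:lift}(b) and \eqref{eq:extend}, every class occurs on the right. This proves the following.

\begin{lemma}\label{lem:surj}
The map $\theta^0_{g,I}$ is surjective for all $T$, $g$ and $I$.\qed
\end{lemma}

In particular $\theta^0_x$ is surjective. To see that it is injective, take an element of its kernel. By \eqref{eq:four}, it comes from a derivation $\cO_U\to x_*K$. It is therefore equal to $v(g')$ for the corresponding map $g':\Spec K[\epsilon]\to U\to\cM$. By \eqref{eq:ks} and Lemma \ref{lem:split}(b), the complex $E_{g'}$ is pulled back from $X\times\Spec K$. So $g'$ factors through $\Spec K$ up to $2$-isomorphism. The map $g'^*L_{\cM}\to L_{K[\epsilon]/K}$ then factors through the pullback of $L_{K/K}=0$, and $v(g')=0$.

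\subsection{Comparison of automorphisms}
Finally, we show that $\theta^{-1}_x$ is bijective. Let $q:\mathbb{P}^1_K\to\Spec K$ be the structure map. Since $Rq_*\cO(-2)\simeq K[-1]$, we have an isomorphism
\[\Hom_{\mathbb{P}^1_K}(q^*V,\cO(-2))\simeq\Ext^{-1}_K(V,K),\]
natural in $V\in D(K)$. It identifies $\theta^{-1}_x$ with $\theta^0_{xq,\cO(-2)}$. Hence $\theta^{-1}_x$ is surjective by Lemma \ref{lem:surj}.

It now suffices to compare dimensions. By \eqref{eq:ext}, the target is the finite dimensional $K$-algebra $\End(E_x)$. By \eqref{eq:four}, the source is the kernel of the differential of
\[U\times_{\cM}\Spec K\to U\times_k\Spec K\]
at the $K$-point given by $x$. This kernel is the tangent space to the fibre, which is the automorphism group $\Aut(x)$ of $x\in\cM(K)$. For a $K$-algebra $R$, flat base change gives
\[\Aut(x)(R)=\bigl(\End(E_x)\otimes_KR\bigr)^\times.\]
So $\Aut(x)$ is open in the affine space attached to $\End(E_x)$, and its tangent space at the identity has dimension $\dim_K\End(E_x)$. Thus $\theta^{-1}_x$ is bijective. This completes the proof of Proposition \ref{prop:points}, and with it that of Theorem \ref{thm:obs}.\qed

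\end{document}
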